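\documentclass[12pt,twoside,english]{article}
\usepackage{amsfonts,babel,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ave}[1]{\{\!\!\{#1\}\!\!\}}

\title{Optimal time-domain bounds for layer potentials and boundary integral operators for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact time regularity that a density must have for the retarded acoustic potentials and boundary integral operators on a Lipschitz boundary to be bounded pointwise in time. Measured in $L^1$, the orders are $1$ for the single layer potential and operator, $3/2$ for the double layer potential, the double layer operator and its transpose, and $2$ for the hypersingular operator. We determine the endpoint Besov spaces and the growth of the constants with time, in every dimension. Measured in $L^p$, $1<p\le2$, the orders are strictly smaller, and we compute them in the plane.
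\end{abstract}

\section{Introduction}

This article gives the optimal form of the pointwise-in-time estimates for the retarded potentials $\mathcal S,\mathcal D$ of the wave equation and for the boundary operators $\mathcal V,\mathcal K^t,\mathcal K,\mathcal W$.

The study of these operators goes back to Bamberger and Ha-Duong \cite{BH}, who worked with their Laplace transforms. Their method bounds the transforms on vertical lines by $|s|^\mu$, where
\begin{equation}\label{eq:mu}
\mu=1,\ 1,\ \tfrac32,\ \tfrac32,\ \tfrac32,\ 2\qquad\mbox{for}\qquad \mathcal S,\ \mathcal V,\ \mathcal K^t,\ \mathcal D,\ \mathcal K,\ \mathcal W .
\end{equation}
Inverting the transform as in \cite{Lub} gives estimates at time $t$ in terms of $3,3,3,3,3,4$ integrable time derivatives of the density. Dom\'\i nguez and Sayas \cite[Theorems 3.1 and 3.2]{DS} used evolution equations to lower these numbers to $2,2,2,2,2,4$, with constants that grow at most linearly in $t$. Further time-domain analysis can be found in \cite{Say,JR}. The best estimates of this kind that we know on Lipschitz boundaries are those of Hassell, Qiu, S\'anchez-Vizuet and Sayas \cite[Theorem 4.3]{HQSS}, which use $1,1,2,2,2,3$ derivatives.

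We show that the correct numbers are those in \eqref{eq:mu}. Compared with \cite{HQSS}, this saves half a derivative for $\mathcal K^t,\mathcal D,\mathcal K$ and one derivative for $\mathcal W$. For each operator we decide exactly which Besov norms $B^k_{1,q}$ of the density give a bound. For $\mathcal S,\mathcal V,\mathcal D,\mathcal W$ the answer is the same on every Lipschitz boundary, and for $\mathcal K,\mathcal K^t$ it is already sharp on a smooth convex body. All constants are independent of time, except for an unavoidable factor $\sqrt{\log t}$ for $\mathcal S$ in the plane.

We also consider $L^p$ in time for $1<p\le2$. The critical order for the class of Lipschitz boundaries in $\R^d$ then lies between $\mu-\frac1{2p'}$ and $\mu-\frac1{dp'}$, where $1/p+1/p'=1$. This determines it for $d=2$. For $p>1$ we do not close the gap when $d\ge3$, and we do not study the endpoint.

Our starting point is the decomposition of \cite{DS}: a potential is a steady-state lifting of its density plus a correction. We split the correction dyadically in both spatial and temporal frequency, and use the fact that a function with a jump across the boundary still has half a derivative. A related property of liftings is used in the analysis of Runge--Kutta methods in \cite{RSM}. For $p>1$ we also need a Fourier restriction theorem of Du and Zhang \cite{DZ}. The idea of estimating layer operators through restriction bounds comes from the work on the Helmholtz equation with piecewise smooth boundaries in \cite{GS,HT}. Two of our examples adapt classical ones, namely the focusing behind the Pinsky phenomenon \cite{Pin} and Knapp's example in restriction theory.

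Section \ref{sec:2} introduces the operators and Section \ref{sec:3} states the results. The upper bounds are proved in Section \ref{sec:4}. The lower bounds are proved in Section \ref{sec:5} for $p=1$ and in Section \ref{sec:6} for $p>1$. Section \ref{sec:7} compares the results with earlier ones and improves the Laplace domain exponents of the four boundary operators. Two elementary lemmas are left for the appendix.

\paragraph{Notation and background.} The norms of $L^2(\R^d)$, $H^1(\mathcal O)$, $L^2(\Gamma)$ and $H^r(\Gamma)$ are $\|\cdot\|$, $\|\cdot\|_{1,\mathcal O}$, $\|\cdot\|_\Gamma$ and $\|\cdot\|_{r,\Gamma}$. In $H^{1/2}(\Gamma)$ we use the Slobodeckij norm, and $\langle\cdot,\cdot\rangle_\Gamma$ is the bilinear duality between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. We refer to \cite{McL} for these spaces and for steady-state potentials. A function of time is \emph{causal} if it vanishes for $t<0$, and dots denote time derivatives. The Fourier transform is $\widehat w(\xi)=\int e^{-ix\cdot\xi}w(x)\dd x$. The symbol $\lesssim$ hides a constant that may depend on the geometry, on fixed exponents and on fixed auxiliary functions, but not on the density, the time or the frequency parameters.

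\section{Retarded layer potentials}\label{sec:2}

Throughout, $\Gamma$ is the boundary of a bounded Lipschitz open set $\Omega_-\subset\R^d$, $d\ge2$, with outward normal $\nu$. We write $\gamma$ and $\partial_\nu$ for the trace and the normal derivative, and $\ave{\cdot}$ for the average of their values on the two sides of $\Gamma$. On each side these operators are bounded on
\[
H^1_\Delta:=\{u\in H^1(\R^d\setminus\Gamma):\Delta u\in L^2(\R^d\setminus\Gamma)\}.
\]

\paragraph{Potentials in the Laplace domain.} Densities $\lambda\in H^{-1/2}(\Gamma)$ and $\varphi\in H^{1/2}(\Gamma)$ define compactly supported elements of $H^{-2}(\R^d)$ by
\[
\langle Q_S\lambda,w\rangle:=\langle\lambda,\gamma w\rangle_\Gamma,\qquad
\langle Q_D\varphi,w\rangle:=\langle\partial_\nu w,\varphi\rangle_\Gamma .
\]
Let $A:=\sqrt{-\Delta}$ in $\R^d$, so that $m(A)$ is the Fourier multiplier $m(|\xi|)$. For $\mathrm{Re}\,s>0$ the single and double layer potentials are
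\[
\mathrm S(s)=(A^2+s^2)^{-1}Q_S,\qquad \mathrm D(s)=(A^2+s^2)^{-1}Q_D .
\]
To treat them together, we let $(X,Q,a)$ stand for either
\[
(H^{-1/2}(\Gamma),\,Q_S,\,1)\qquad\mbox{or}\qquad(H^{1/2}(\Gamma),\,Q_D,\,3/2).
\]
The steady-state potential $E:=(1+A^2)^{-1}Q$ is bounded from $X$ to $H^1_\Delta$. In the single layer case it is also bounded into $H^1(\R^d)$.

\paragraph{Potentials in the time domain.} Let $\eta:\R\to X$ be smooth and vanish near $-\infty$. Since $(A^2+s^2)^{-1}$ is the Laplace transform of $A^{-1}\sin(tA)$, the retarded potential $u=\mathcal S*\eta$ or $u=\mathcal D*\eta$ is
\begin{equation}\label{eq:u}
u(t)=\int_0^\infty A^{-1}\sin(\tau A)\,Q\eta(t-\tau)\dd\tau .
\end{equation}
Write $Q=(1+A^2)E$ and $\zeta:=\eta-\ddot\eta$. Repeated integration by parts gives $u=E\eta+v$, where
\begin{align}
v(t)&=\int_0^\infty\big(A^{-1}\sin(\tau A)E\eta(t-\tau)-\cos(\tau A)E\dot\eta(t-\tau)\big)\dd\tau,\label{eq:v1}\\
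A^2v(t)&=E\zeta(t)-\int_0^\infty\cos(\tau A)E\dot\zeta(t-\tau)\dd\tau.\label{eq:v2}
\end{align}
In particular $v(t)\in H^2(\R^d)$ and $u(t)\in H^1_\Delta$. The boundary operators are
\begin{alignat*}{2}
\mathcal V*\lambda&:=\gamma(\mathcal S*\lambda),&\qquad \mathcal K^t*\lambda&:=\ave{\partial_\nu(\mathcal S*\lambda)},\\
\mathcal K*\varphi&:=\ave{\gamma(\mathcal D*\varphi)},&\mathcal W*\varphi&:=-\partial_\nu(\mathcal D*\varphi).
\end{alignat*}
Their Laplace transforms are denoted $\mathrm V,\mathrm K^t,\mathrm K,\mathrm W$.

\section{Main results}\label{sec:3}

We first fix the norms in time. Let $\eta=\sum_{j\ge0}\Pi_j\eta$ be a smooth Littlewood--Paley decomposition on $\R$, with $\Pi_j$ supported at frequencies of size $2^j$ for $j\ge1$. For $k>0$ and $1\le p,q\le\infty$, the norm of the Besov space $B^k_{p,q}(\R;X)$ is
\[
\|\eta\|_{k,p,q}:=\big\|\big(2^{jk}\|\Pi_j\eta\|_{L^p(\R;X)}\big)_{j\ge0}\big\|_{\ell^q}.
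\]
For smooth causal $\eta$ we use two quantities that depend only on $\eta|_{[0,t]}$:
\begin{align*}
B^k_{p,q}(\eta,t)&:=\inf\{\|\widetilde\eta\|_{k,p,q}:\widetilde\eta\in\mathcal C_c^\infty(\R;X),\ \widetilde\eta=\eta\mbox{ in }(-\infty,t]\},\\
H_m(\eta,t)&:=\sum_{\ell=0}^m\int_0^t\|\eta^{(\ell)}(\tau)\|_X\dd\tau .
\end{align*}
Finally, $G_2(t):=\sqrt{\log(e+t)}$ and $G_d(t):=1$ for $d\ge3$.

\begin{theorem}\label{th:S}
For all smooth causal $\lambda:\R\to H^{-1/2}(\Gamma)$ and all $t\ge0$,
\begin{align}
\|(\mathcal S*\lambda)(t)\|_{1,\R^d}&\lesssim H_1(\lambda,t)+G_d(t)H_0(\lambda,t),\label{eq:S}\\
\|(\mathcal V*\lambda)(t)\|_{1/2,\Gamma}&\lesssim H_1(\lambda,t),\label{eq:V}\\
\|(\mathcal K^t*\lambda)(t)\|_{-1/2,\Gamma}&\lesssim B^{3/2}_{1,1}(\lambda,t).\label{eq:Kt}
\end{align}
\end{theorem}

\begin{theorem}\label{th:D}
For all smooth causal $\varphi:\R\to H^{1/2}(\Gamma)$ and all $t\ge0$,
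\begin{align}
\|(\mathcal D*\varphi)(t)\|_{1,\R^d\setminus\Gamma}+\|(\mathcal K*\varphi)(t)\|_{1/2,\Gamma}&\lesssim B^{3/2}_{1,2}(\varphi,t),\label{eq:D}\\
\|(\mathcal W*\varphi)(t)\|_{-1/2,\Gamma}&\lesssim B^2_{1,1}(\varphi,t).\label{eq:W}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Write $H_m$ for $H_m(\lambda,t)$ or $H_m(\varphi,t)$. The left-hand sides of \eqref{eq:Kt} and \eqref{eq:D} are $\lesssim\sqrt{H_1H_2}$, and that of \eqref{eq:W} is $\lesssim H_2\log(eH_3/H_2)$.
\end{corollary}

To discuss optimality, let $\mathcal F$ be one of the six operators and let $Y$ be the space in which it is measured above. We say that $\mathcal F$ is \emph{of type} $(k,p,q)$ if for each $T>0$ there is $C_T$ such that
\[
\|(\mathcal F*\eta)(t)\|_Y\le C_T\,B^k_{p,q}(\eta,t),\qquad 0\le t\le T,
\]
for all smooth causal $\eta$. We attach two numbers to each operator:
\[
\begin{array}{c|cccccc}
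\mathcal F&\mathcal S&\mathcal V&\mathcal K^t&\mathcal D&\mathcal K&\mathcal W\\\hline
\mu&1&1&3/2&3/2&3/2&2\\
q_*&1&1&1&2&2&1
\end{array}
\]
Since $H_1\lesssim B^1_{1,1}$, Theorems \ref{th:S} and \ref{th:D} show that $\mathcal F$ is of type $(k,1,q)$ whenever
\begin{equation}\label{eq:range}
k>\mu,\qquad\mbox{or}\qquad k=\mu\ \mbox{ and }\ q\le q_* .
\end{equation}

\begin{theorem}\label{th:opt}
\begin{itemize}
\item[\rm(a)] On every Lipschitz boundary, $\mathcal S,\mathcal V,\mathcal D,\mathcal W$ are of type $(k,1,q)$ only if \eqref{eq:range} holds.
\item[\rm(b)] The same is true for $\mathcal K$ and $\mathcal K^t$ if an open subset of $\Gamma$ is a spherical cap whose sphere has its center on $\Gamma$.
\item[\rm(c)] Suppose that an open subset of $\Gamma$ is the product of a circle and a ball of $\R^{d-2}$ (a circle if $d=2$). Then there are $T>0$ and, for large $N$, smooth causal $\varphi_N$ with
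\[
H_2(\varphi_N,T)\lesssim1,\quad H_3(\varphi_N,T)\lesssim N,\quad \|(\mathcal W*\varphi_N)(T)\|_{-1/2,\Gamma}\gtrsim\log N .
\]
\item[\rm(d)] If $d=2$, on every Lipschitz boundary there is a smooth, causal, compactly supported $\lambda$ with $\|(\mathcal S*\lambda)(t)\|\gtrsim\sqrt{\log t}$ for large $t$.
\end{itemize}
\end{theorem}

The hypotheses of (b) and (c) are each satisfied by some smooth convex body. Note that the endpoint spaces of $\mathcal K$ and $\mathcal K^t$ are different.

\begin{theorem}\label{th:p}
Let $1<p\le2$ and $1\le q\le\infty$.
\begin{itemize}
\item[\rm(a)] On every Lipschitz boundary, the six operators are of type $(k,p,q)$ for $k>\mu-\frac1{dp'}$.
\item[\rm(b)] There is a bounded Lipschitz domain in $\R^d$, independent of $p$ and $q$, for which none of them is of type $(k,p,q)$ with $k<\mu-\frac1{2p'}$.
\end{itemize}
\end{theorem}

Thus two time derivatives in $L^p$ control $\mathcal W*\varphi$ for every $p>1$, while for $p=1$ they need not, by Theorem \ref{th:opt}(c).

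\section{Bounds for the two layer potentials}\label{sec:4}

Let $P_0$ be the Fourier projection onto $|\xi|<1$ and, for $n\ge1$, let $P_n$ be the projection onto $2^{n-1}\le|\xi|<2^n$. We will use the multiplicative trace inequality \cite[Theorem 1.5.1.10]{Gri}
\begin{equation}\label{eq:mult}
\|\gamma w\|_\Gamma^2\lesssim\|w\|\,\|w\|_{1,\R^d}.
\end{equation}
The trace theorem, and \eqref{eq:mult} applied to $\nabla P_nw$, give
\begin{equation}\label{eq:tr}
\|\gamma P_nw\|_{1/2,\Gamma}\lesssim2^n\|P_nw\|,\qquad
\|\partial_\nu P_nw\|_{-1/2,\Gamma}\lesssim2^{3n/2}\|P_nw\| .
\end{equation}
By duality,
\begin{equation}\label{eq:PQ}
\|P_nQ\psi\|\lesssim2^{an}\|\psi\|_X\qquad\forall\psi\in X,\quad n\ge0.
\end{equation}
This is all that is needed for $p=1$.

For $p>1$ we need a version of \eqref{eq:PQ} on a single sphere. We use the theorem of Du and Zhang \cite{DZ}, in the form stated for positively curved hypersurfaces in \cite[Section 4]{Sha}. \emph{Let $\mathsf w:\R^d\to[0,1]$ be measurable, with integral at most $C_0r^{d-1}$ over each ball of radius $r\ge1$. Then, for $\varepsilon>0$ and $R\ge1$,}
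\begin{equation}\label{eq:DZ}
\int_{|x|<R}\Big|\int_{\mathbb S^{d-1}}e^{-ix\cdot\xi}f(\xi)\dd S(\xi)\Big|^2\mathsf w(x)\dd x\le C_\varepsilon C_0R^{\frac{d-1}d+\varepsilon}\|f\|^2_{L^2(\mathbb S^{d-1})}.
\end{equation}

\begin{lemma}\label{lem:sph}
If $0<\kappa<1/d$, $\rho\ge1$ and $\psi\in X$, then
\[
\int_{|\xi|=\rho}|\widehat{Q\psi}|^2\dd S\lesssim\rho^{2a-\kappa}\|\psi\|_X^2 .
\]
\end{lemma}

\begin{proof}
Let $z_1(x)$ be the inner integral in \eqref{eq:DZ}. Choose a radial $\phi\in\mathcal C^\infty_c(\R^d)$ with $\widehat\phi=1$ on $\mathbb S^{d-1}$. Then $z_1=z_1*\phi$, so $|z_1|^2\lesssim|z_1|^2*|\phi|$. The convolution of $|\phi|$ with the surface measure of $\rho\Gamma$ is supported in a ball of radius $\lesssim\rho$. Up to a fixed factor, it is an admissible weight with $C_0\lesssim1$. Hence $\int_{\rho\Gamma}|z_1|^2\lesssim\rho^{1-\kappa}\|f\|^2_{L^2}$.

Now let $f$ have unit norm in $L^2(\{|\xi|=\rho\})$ and put $z(x):=\int_{|\xi|=\rho}e^{-ix\cdot\xi}f\dd S$. Rescaling the last inequality gives $\|z\|_\Gamma^2\lesssim\rho^{1-\kappa}$ and $\|\nabla z\|_\Gamma^2\lesssim\rho^{3-\kappa}$. Interpolation between $L^2(\Gamma)$ and $H^1(\Gamma)$ gives $\|z\|^2_{1/2,\Gamma}\lesssim\rho^{2-\kappa}$. Since $\int_{|\xi|=\rho}\widehat{Q\psi}\,f\dd S=\langle Q\psi,z\rangle$, the result follows by duality.
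\end{proof}

In the rest of this section, either $p=1$ and $\theta=0$, or $1<p\le2$ and $0<\theta<\frac1{dp'}$. In both cases $1/p\le1-\theta$.

\begin{lemma}\label{lem:duh}
For $n\ge1$ and $f\in L^1\cap L^p((0,\infty);X)$,
\[
\Big\|\int_0^\infty e^{\pm i\tau A}P_nEf(\tau)\dd\tau\Big\|\lesssim2^{n(a-2-\theta)}\|f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
For $p=1$ this follows from \eqref{eq:PQ}, because $e^{\pm i\tau A}$ is unitary. For $p=2$, put $\widetilde f(\rho):=\int_0^\infty e^{\pm i\tau\rho}f(\tau)\dd\tau$. On the sphere $|\xi|=\rho\in[2^{n-1},2^n)$, the Fourier transform of the integral equals that of $(1+\rho^2)^{-1}Q\widetilde f(\rho)$. By Lemma \ref{lem:sph} and Plancherel's theorem in $L^2(\R;X)$, the squared norm is
\[
\lesssim2^{n(2a-4-\kappa)}\int\|\widetilde f(\rho)\|_X^2\dd\rho\lesssim2^{n(2a-4-\kappa)}\|f\|_{L^2}^2 .
\]
Interpolation between $p=1$ and $p=2$ gives the exponent $a-2-\kappa/p'$. Take $\kappa=\theta p'$.
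\end{proof}

\begin{proposition}\label{prop:key}
Let $\eta\in\mathcal C_c^\infty(\R;X)$ and let $v$ be given by \eqref{eq:v1}. For $n\ge1$ and $t\in\R$,
\[
\|P_nv(t)\|\lesssim2^{n(a-2)}\sum_{j\ge0}\min\{1,4^{j-n}\}\,2^{j(1-\theta)}\|\Pi_j\eta\|_{L^p}.
\]
\end{proposition}

\begin{proof}
Put $\eta_j:=\Pi_j\eta$ and $\zeta_j:=\eta_j-\ddot\eta_j$. The series $\sum\eta_j$ converges to $\eta$ in the Schwartz class, and after applying $P_n$ the formulas of Section \ref{sec:2} remain valid for Schwartz densities. It is therefore enough to estimate the contribution $v_{n,j}$ of $\eta_j$ to $P_nv(t)$. Bernstein's inequalities give
\[
\|\eta_j^{(\ell)}\|_{L^p}\lesssim2^{j\ell}\|\eta_j\|_{L^p},\qquad\|\eta_j^{(\ell)}\|_{L^\infty}\lesssim2^{j(\ell+1/p)}\|\eta_j\|_{L^p}.
\]

If $j\ge n$, we use \eqref{eq:u} to write
\[
v_{n,j}=-P_nE\eta_j(t)+(A+A^{-1})\int_0^\infty\sin(\tau A)P_nE\eta_j(t-\tau)\dd\tau .
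\]
By \eqref{eq:PQ} and Lemma \ref{lem:duh},
\[
\|v_{n,j}\|\lesssim2^{n(a-2)}\big(2^{j/p}+2^{n(1-\theta)}\big)\|\eta_j\|_{L^p}\lesssim2^{n(a-2)}2^{j(1-\theta)}\|\eta_j\|_{L^p}.
\]

If $j<n$, we use \eqref{eq:v2} with $\zeta_j$ in place of $\zeta$. The same two estimates give
\[
\|v_{n,j}\|\lesssim4^{-n}2^{n(a-2)}\big(2^{j(2+1/p)}+2^{-n\theta}2^{3j}\big)\|\eta_j\|_{L^p}
\lesssim2^{n(a-2)}4^{j-n}2^{j(1-\theta)}\|\eta_j\|_{L^p}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
Let $\eta$ be smooth and causal, and let $t\ge0$. Then
\[
\|\gamma P_0u(t)\|_{1/2,\Gamma}+\|\partial_\nu P_0u(t)\|_{-1/2,\Gamma}\lesssim H_0(\eta,t).
\]
Moreover, $\|P_0u(t)\|_{1,\R^d}$ is $\lesssim G_d(t)H_0(\eta,t)$ for the single layer potential and $\lesssim H_0(\eta,t)$ for the double layer potential.
\end{proposition}

\begin{proof}
For $|\xi|<1$ we have $|\widehat{Q_S\lambda}(\xi)|\lesssim\|\lambda\|_{-1/2,\Gamma}$ and $|\widehat{Q_D\varphi}(\xi)|\lesssim|\xi|\,\|\varphi\|_{1/2,\Gamma}$. By \eqref{eq:u}, on this ball $|\widehat{u(t)}(\xi)|$ is $\lesssim\min\{t,|\xi|^{-1}\}H_0(\eta,t)$ in the first case and $\lesssim H_0(\eta,t)$ in the second. Squaring and integrating proves the $H^1$ bounds. Since $|\xi|^{-1}$ is integrable on the ball, $P_0u(t)$ and its gradient are pointwise $\lesssim H_0(\eta,t)$. This proves the bounds on $\Gamma$.
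\end{proof}

\paragraph{Proof of Theorems \ref{th:S}, \ref{th:D} and \ref{th:p}(a).}
The value $u(t)$ does not depend on the density after time $t$. We may thus replace $\eta$ by any of the extensions in the definition of $B^k_{p,q}(\eta,t)$ and take the infimum at the end. Write
\[
u(t)=(I-P_0)E\eta(t)+P_0u(t)+\sum_{n\ge1}P_nv(t),
\]
where the series converges in $H^2(\R^d)$. The first term is $\lesssim\|\eta(t)\|_X$ in $H^1_\Delta$. Here $\|\eta(t)\|_X\le H_1(\eta,t)$, and $\|\eta(t)\|_X\lesssim\|\eta\|_{k,p,q}$ if $k>1/p$. The second term is covered by Proposition \ref{prop:low}, and $H_0(\eta,t)\lesssim t^{1/p'}\|\eta\|_{k,p,q}$, with no dependence on $t$ when $p=1$. It remains to estimate the series.

For \eqref{eq:S} and \eqref{eq:V} we use \eqref{eq:v1} directly. The operators $A^{-1}\sin(\tau A)(I-P_0)$ and $\cos(\tau A)(I-P_0)$ are contractions of $H^1(\R^d)$, so $\|(I-P_0)v(t)\|_{1,\R^d}\lesssim H_1(\lambda,t)$.

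For the other bounds, let $a':=1$ for $\mathcal S,\mathcal V,\mathcal D,\mathcal K$ and $a':=3/2$ for $\mathcal K^t,\mathcal W$. Then $\mu=a+a'-1$. Put
\[
x_n:=2^{a'n}\|P_nv(t)\|,\qquad c_j:=2^{j(\mu-\theta)}\|\Pi_j\eta\|_{L^p}.
\]
If $a'=1$, orthogonality bounds the $H^1(\R^d)$ norm of the series by a multiple of $\|(x_n)\|_{\ell^2}$. If $a'=3/2$, \eqref{eq:tr} bounds its normal derivative by a multiple of $\|(x_n)\|_{\ell^1}$. Proposition \ref{prop:key} reads
\begin{equation}\label{eq:conv}
x_n\lesssim\sum_{j\ge0}2^{(n-j)(\mu-1)}\min\{1,4^{j-n}\}\,c_j .
\end{equation}
For $\mu\in\{3/2,2\}$ the coefficient of $c_j$ is at most $2^{-|n-j|/2}$, so $\|(x_n)\|_{\ell^q}\lesssim\|(c_j)\|_{\ell^q}$ by Young's inequality. With $p=1$ and $\theta=0$ this proves \eqref{eq:Kt}, \eqref{eq:D} and \eqref{eq:W}.

For all three values of $\mu$, \eqref{eq:conv} gives $\sum x_n\lesssim\sum(j+1)c_j$. This is $\lesssim\|\eta\|_{k,p,\infty}$ if $k>\mu-\theta$. Taking $\theta$ close to $1/(dp')$ proves Theorem \ref{th:p}(a).\qed

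\paragraph{Proof of Corollary \ref{cor}.}
Extend $\eta|_{(-\infty,t]}$ to $\widetilde\eta\in\mathcal C_c^\infty(\R;X)$ by Seeley's reflection \cite{See}. Then $\|\widetilde\eta\|_{W^{m,1}}\lesssim H_m$, and hence $\|\Pi_j\widetilde\eta\|_{L^1}\lesssim2^{-jm}H_m$, for $m=1,2,3$. It follows that
\begin{align*}
B^{3/2}_{1,2}\le B^{3/2}_{1,1}&\lesssim\sum_{j\ge0}\min\{2^{j/2}H_1,2^{-j/2}H_2\}\lesssim\sqrt{H_1H_2},\\
B^2_{1,1}&\lesssim\sum_{j\ge0}\min\{H_2,2^{-j}H_3\}\lesssim H_2\log(eH_3/H_2).
\end{align*}
These are the stated bounds.\qed

\section{Optimality for integrable densities}\label{sec:5}

By translation in time, an operator of type $(k,p,q)$ satisfies
\begin{equation}\label{eq:test}
\|(\mathcal F*\eta)(0)\|_Y\le C_T\|\eta\|_{k,p,q}\qquad\forall\eta\in\mathcal C_c^\infty((-T,T);X).
\end{equation}
Type $(k,1,q)$ with $k<\mu$ implies type $(\mu,1,\infty)$. For Theorem \ref{th:opt}(a) and (b) it therefore suffices to show that type $(\mu,1,q)$ forces $q\le q_*$. Rigid motions and simultaneous dilations of space and time do not change the type.

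\paragraph{Superposition of scales.} Suppose that $\mathcal F$ is of type $(\mu,1,q)$. Let $\eta_N$, indexed by large powers of two, be smooth densities supported in a fixed interval, with
\begin{equation}\label{eq:atom}
\|\eta_N^{(\ell)}\|_{L^1}\lesssim N^{\ell-\mu},\qquad \ell=0,3 .
\end{equation}
Put $y_N:=(\mathcal F*\eta_N)(0)$. By Lemma \ref{lem:A1} and \eqref{eq:test}, any sum $\sum\pm y_N$ over $L$ distinct indices has norm $\lesssim L^{1/q}$. The average of its squared norm over all signs is $\sum\|y_N\|_Y^2$. We draw two conclusions.
\begin{itemize}
\item[(I)] If $\|y_N\|_Y\gtrsim1$, then $q\le2$.
\item[(II)] If a fixed bounded functional has modulus $\gtrsim1$ on all the $y_N$ and takes real values on them, then $q=1$.
\end{itemize}

\paragraph{Odd densities.} Let $g\in\mathcal C^\infty_c(\R)$ be real and odd, and let $\eta(t)=g(-t)\psi$ with $\psi\in X$. By \eqref{eq:u},
\[
u(0)=m_g(A)Q\psi,\qquad m_g(\rho):=\frac1\rho\int_0^\infty g(\tau)\sin(\rho\tau)\dd\tau .
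\]
If we write $g=-2\dot b$ with $b\in\mathcal C^\infty_c(\R)$ even, then $m_g=\widehat b$. So $m_g$ is an even Schwartz function and $u(0)$ is smooth across $\Gamma$. At time zero, $\mathcal V$ and $\mathcal K$ return $\gamma u(0)$, while $\mathcal K^t$ and $-\mathcal W$ return $\partial_\nu u(0)$. For real densities, Parseval's identity gives
\begin{align}
\langle\partial_\nu m_g(A)Q_S\lambda,\varphi\rangle_\Gamma&=\langle\lambda,\gamma\,m_g(A)Q_D\varphi\rangle_\Gamma,\label{eq:sym}\\
\langle\partial_\nu m_g(A)Q_D\varphi,\varphi\rangle_\Gamma&=(2\pi)^{-d}\int m_g(|\xi|)\,|\widehat{Q_D\varphi}(\xi)|^2\dd\xi.\label{eq:form}
\end{align}
From now on $b$ is a fixed even nonnegative function in $\mathcal C_c^\infty(-1,1)$ with $\int b=1$ and $\widehat b\ge0$. Note that $b(0)>0$ and that $\widehat b\ge\cos1>1/2$ on $[-1,1]$.

\paragraph{Proof of Theorem \ref{th:opt}(a).}
We begin with $\mathcal V$, which also settles $\mathcal S$ by the trace theorem. Let $g\in\mathcal C_c^\infty(-1,1)$ be arbitrary and consider densities $g(t)\lambda$. By \eqref{eq:v1} and \eqref{eq:v2}, the map $\lambda\mapsto v(0)$ is bounded into $H^2(\R^d)$. Hence $\lambda\mapsto\gamma v(0)$ is compact into $H^{1/2}(\Gamma)$. For unit vectors $\lambda_i$ converging weakly to zero, we obtain
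\[
(\mathcal V*g\lambda_i)(0)-g(0)\mathrm V(1)\lambda_i\to0\qquad\mbox{in }H^{1/2}(\Gamma).
\]
Since $\mathrm V(1)$ is coercive, type $(1,1,q)$ implies $|g(0)|\lesssim\|g\|_{1,1,q}$. Take for $g$ the sum of $L$ functions $b(Nt)$ with distinct dyadic $N$. Lemma \ref{lem:A1} gives $L\lesssim L^{1/q}$, so $q=1$.

For $\mathcal W$ and $\mathcal D$ we use $Q_D1=\Delta\chi$, where $\chi$ is the characteristic function of $\Omega_-$. We claim that, for some fixed $R$ and all large $N$,
\begin{equation}\label{eq:chi}
\int_{N/R^2\le|\xi|\le N}|\widehat\chi|^2\dd\xi\gtrsim N^{-1}.
\end{equation}
Each sequence $x,x+he_1,x+2he_1,\dots$ that starts in $\Omega_-$ eventually leaves it. Integrating over a slice of thickness $h$ of a fixed cube in $\Omega_-$, we get $\|\chi(\cdot+he_1)-\chi\|^2\gtrsim h$ for small $h$. Therefore
\[
h\lesssim\int\min\{4,h^2|\xi|^2\}|\widehat\chi|^2\dd\xi .
\]
By \eqref{eq:PQ}, $\|P_n\chi\|^2\lesssim2^{-n}$. If $h=R/N$, the regions $|\xi|<N/R^2$ and $|\xi|>N$ thus contribute $\lesssim h/R$ to the last integral, with a constant independent of $R$. Choosing $R$ large proves \eqref{eq:chi}.

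Let $g_N(\tau):=-2N^{-1}\dot b(N\tau)$, so that $m_{g_N}(\rho)=N^{-3}\widehat b(\rho/N)\ge0$. The densities $\eta_N=g_N(-t)\,1$ satisfy \eqref{eq:atom} with $\mu=2$. By \eqref{eq:form} and \eqref{eq:chi}, $-\langle(\mathcal W*\eta_N)(0),1\rangle_\Gamma\gtrsim1$, and (II) applies. The densities $N^{1/2}\eta_N$ satisfy \eqref{eq:atom} with $\mu=3/2$. Their potentials obey
\[
\|\nabla u(0)\|^2\gtrsim N^{-5}\int_{|\xi|\le N}|\xi|^6|\widehat\chi|^2\dd\xi\gtrsim1,
\]
so (I) applies to $\mathcal D$.\qed

\paragraph{Proof of Theorem \ref{th:opt}(b).}
We may assume that the cap lies on the unit sphere and that $0\in\Gamma$. Fix a nonzero Lipschitz function $\psi\ge0$ supported in the cap. We construct a wave that leaves the cap and focuses at the origin.

Take a real nonzero $\beta\in\mathcal C_c^\infty(\R)$ and set
\[
\Phi(s):=(-\pi)^{1-d}\int_{\R^{d-1}}\beta^{(d-1)}(s+|z|^2)\dd z=c_d\int_s^\infty\beta^{(d-1)}(r)(r-s)^{\frac{d-3}2}\dd r .
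\]
This function is smooth and vanishes for large $s$. Integration by parts in the second expression, for $s$ near $-\infty$, shows that all its derivatives are bounded. Applying the identity $\int_{\R^2}f'(s+|y|^2)\dd y=-\pi f(s)$ a total of $d-1$ times gives
\[
\int_{\R^{d-1}}\Phi(s+|y|^2)\dd y=\beta(s).
\]
In particular $\Phi$ is not constant, and after translating $\beta$ we have $\Phi'(0)\ne0$. Define
\[
b_N(\tau):=N^{-3/2}\beta(N(\tau^2-1)),\qquad\Phi_N(x):=N^{\frac{d-4}2}\Phi(N(|x|^2-1)),\qquad g_N:=-2\dot b_N .
\]
The support of $b_N$ has measure $\lesssim1/N$, so $g_N$ satisfies \eqref{eq:atom} with $\mu=3/2$. The radial function $\Phi_N$ has integral $b_N(\tau)$ over the hyperplane $x_1=\tau$. Hence $\widehat{\Phi_N}(\xi)=\widehat{b_N}(|\xi|)=m_{g_N}(|\xi|)$, and $w_N:=m_{g_N}(A)Q_D\psi$ is given by
\[
w_N(x)=\int_\Gamma\psi(y)\,\nu(y)\cdot\nabla\Phi_N(y-x)\dd\Gamma(y).
\]

On the cap, $\nu(y)=\pm y$ with a fixed sign. Thus $|w_N(0)|=2N^{(d-2)/2}|\Phi'(0)|\int_\Gamma\psi$, while $|\nabla w_N|\lesssim N^{d/2}$ everywhere. It follows that $|w_N|\gtrsim N^{(d-2)/2}$ on a subset of $\Gamma$ of measure $\gtrsim N^{1-d}$. If $r$ is defined by $\frac{d-1}r=\frac{d-1}2-\frac14$, this gives
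\[
\|w_N\|_{L^r(\Gamma)}\gtrsim N^{-1/4}.
\]
On the other hand, $|\widehat{b_N}(\rho)|\lesssim N^{-5/2}\min\{1,(N/\rho)^3\}$. Together with \eqref{eq:PQ} this gives $\|w_N\|\lesssim N^{-1}$ and $\|w_N\|_{1,\R^d}\lesssim1$, so that $\|w_N\|_\Gamma\lesssim N^{-1/2}$ by \eqref{eq:mult}. The embedding $H^{1/4}(\Gamma)\subset L^r(\Gamma)$ and interpolation now yield
\[
N^{-1/2}\lesssim\|w_N\|_{1/4,\Gamma}^2\lesssim\|w_N\|_\Gamma\|w_N\|_{1/2,\Gamma}\lesssim N^{-1/2}\|w_N\|_{1/2,\Gamma}.
\]
Therefore $\|w_N\|_{1/2,\Gamma}\gtrsim1$, and (I) gives $q\le2$ for $\mathcal K$.

For $\mathcal K^t$, choose real unit vectors $\lambda_N\in H^{-1/2}(\Gamma)$ with $\langle\lambda_N,\gamma w_N\rangle_\Gamma=\|w_N\|_{1/2,\Gamma}$, and let $\eta_N:=g_N(-t)\lambda_N$. By \eqref{eq:sym}, $\langle(\mathcal K^t*\eta_N)(0),\psi\rangle_\Gamma\gtrsim1$. Since $\psi$ does not depend on $N$, (II) gives $q=1$.\qed

\paragraph{Proof of Theorem \ref{th:opt}(c).}
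We may assume that the open subset is $\mathbb S^1\times U$. Let $\psi\in\mathcal C_c^\infty(U)$ be real and nonzero, and regard it as a function on $\Gamma$. (If $d=2$, $\psi$ is the characteristic function of the circle and the variable $\xi''$ below is absent.) Write $\xi=(\xi',\xi'')\in\R^2\times\R^{d-2}$ and $r=|\xi'|$. In terms of the Bessel function $J_1$,
\[
|\widehat{Q_D\psi}(\xi)|=2\pi r\,|J_1(r)|\,|\widehat\psi(\xi'')|,\qquad J_1(r)^2=\frac{1-\sin2r}{\pi r}+\mathcal O(r^{-2}).
\]
Let $g$ be odd, supported in $1\le|\tau|\le3$, smooth except at $\pm2$, and equal to $|\tau-2|$ near $2$. On $(0,\infty)$, $\ddot g$ is twice the Dirac mass at $2$ plus a test function. Hence, for $\rho\ge1$, $m_g(\rho)=-2\rho^{-3}\sin2\rho$ up to a term that decays rapidly along with its derivative.

Put $g_N:=g*Nb(N\cdot)$. Its multiplier $m_N(\rho)=m_g(\rho)\widehat b(\rho/N)$ satisfies $|m_N|+|m_N'|\lesssim(1+\rho)^{-3}$, uniformly in $N$. In \eqref{eq:form}, the region $r\le1$ contributes $\mathcal O(1)$. For $r\ge1$ we have $0\le|\xi|-r\le|\xi''|^2/r$, so replacing $m_N(|\xi|)$ by $m_N(r)$ also causes an error $\mathcal O(1)$. For some $c>0$, the value of \eqref{eq:form} is therefore
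\[
c\int_1^\infty(\sin^22r-\sin2r)\,\widehat b(r/N)\frac{\mathrm dr}r+\mathcal O(1)=\frac c2\log N+\mathcal O(1).
\]
In the last step the terms containing $\sin2r$ and $\cos4r$ were integrated by parts. Since $g_N$ is bounded in $W^{2,1}(\R)$ and is $\mathcal O(N)$ in $W^{3,1}(\R)$, we can take $T=4$ and $\varphi_N(t)=g_N(4-t)\psi$.\qed

\paragraph{Proof of Theorem \ref{th:opt}(d).}
Take $\lambda(t)=b(t-1)\,1$. For $t\ge2$ and $|\xi|<1$, formula \eqref{eq:u} gives $\widehat{u(t)}(\xi)=|\Gamma|\,|\xi|^{-1}\sin(t|\xi|)+\mathcal O(1)$, uniformly in $t$. In the plane, $\int_{|\xi|<1}|\xi|^{-2}\sin^2(t|\xi|)\dd\xi=\pi\log t+\mathcal O(1)$.\qed

\section{A sawtooth boundary}\label{sec:6}

The domain of Theorem \ref{th:p}(b) has two kinds of oscillation for each frequency $N$ in a sparse sequence. Teeth of size $N^{-1/2}$ radiate coherently along the boundary, which makes $\mathcal W$ large. Ripples slightly shorter than the wavelength let the $H^{1/2}(\Gamma)$ norm detect the whole gradient of a wave, which transfers the lower bound to the other operators.

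\paragraph{The domain.} Let $(\delta_j)_{j\ge1}$ be a sequence in $\{1/4,1/5,\dots\}$ that takes each value infinitely often. Put $M_j:=2^{j^2}$ and $N_j:=M_j^2$, and let $h_j$ be the largest power of two not exceeding $N_j^{-1-\delta_j}$. The functions
\[
f_j(s):=\mathrm{dist}(s,M_j^{-1}\mathbb Z)+h_j\sin(2\pi s/h_j),\qquad0\le s\le1,
\]
vanish at both endpoints and have Lipschitz constant at most $1+2\pi$. Let $f(s):=2^{-j}f_j(2^js-1)$ on $[2^{-j},2^{1-j}]$ for $j\ge1$, and $f:=0$ elsewhere. Identify $\R^{d-1}$ with $\{x_d=0\}$, put $\mathbf e:=e_1+e_d$, and define
\[
\Omega_-:=\{y+s\mathbf e:\ y\in(-1,2)^{d-1},\ -2<s<f(y_1)\}.
\]
This is a bounded Lipschitz domain. The dilated boundary $\Gamma_j:=2^j\Gamma-e_1$ contains the patch $\Sigma_j$ parametrized by
\[
\mathbf x(y):=y+f_j(y_1)\mathbf e,\qquad y\in[0,1]^{d-1}.
\]

Fix $\delta$ and let $j\to\infty$ through the indices with $\delta_j=\delta$. We drop the subscript from $M_j,N_j,h_j$. Constants are independent of $j$, and we note that $C^j=N^{o(1)}$ for any fixed $C$. For $L\in\{1,M\}$ let
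\[
g(\tau):=b(\tau)\sum_{l=M+1}^{M+L}\sin(\omega_l\tau),\qquad\omega_l:=2\pi Ml .
\]
The sum is bounded in modulus by $\min\{L,\mathrm{dist}(M\tau,\mathbb Z)^{-1}\}$. With Bernstein's inequality for trigonometric polynomials, this gives
\begin{equation}\label{eq:gp}
\|g^{(\ell)}\|_{L^p}\lesssim N^\ell L^{1/p'},\qquad\ell\ge0,\quad 1<p\le2.
\end{equation}

\begin{proposition}\label{prop:saw}
Let $\mathcal F$ be one of $\mathcal V,\mathcal K^t,\mathcal K,\mathcal W$ on $\Gamma_j$. For large $j$ there is a unit vector $\psi\in X$ such that $\eta(t)=g(-t)\psi$ satisfies
\[
\|(\mathcal F*\eta)(0)\|_Y\ge C^{-j}LN^{\mu-1/2-\delta}.
\]
\end{proposition}

\begin{proof}
Fix $0\le\phi\in\mathcal C_c^\infty((0,1)^{d-1})$ with $\int\phi=1$. Define $\varphi(\mathbf x(y)):=\phi(y)$ on $\Sigma_j$ and $\varphi:=0$ on the rest of $\Gamma_j$. These functions are uniformly Lipschitz, so $\|\varphi\|_{1/2,\Gamma_j}\le C^j$.

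\emph{Step 1: the Fourier transform of the source.} Let $c:=1/(10d)$ and let $\Xi$ be the union, over $M<l\le M+L$, of the boxes
\[
|\xi_1-\omega_l|\le c,\qquad|\xi_i|\le c\quad(1<i<d),\qquad|\xi_d|\le cM .
\]
Then $|\Xi|\gtrsim LM$, and $\big||\xi|-\omega_l\big|\le1$ in the $l$-th box. We claim that
\begin{equation}\label{eq:big}
|\widehat{Q_D\varphi}(\xi)|\gtrsim N\qquad\forall\xi\in\Xi .
\end{equation}
On $\Sigma_j$ we have $\nu\dd\Gamma=\mathbf n\dd y$, where $\mathbf n=(1+f_j')e_d-f_j'e_1$. Moreover,
\[
\xi\cdot\mathbf n=\xi_1-\partial_{y_1}(\xi\cdot\mathbf x)+(1+2f_j')\xi_d .
\]
Insert this in $\widehat{Q_D\varphi}(\xi)=-i\int\phi\,(\xi\cdot\mathbf n)e^{-i\xi\cdot\mathbf x}\dd y$ and integrate the middle term by parts. For $\xi\in\Xi$ the result is
\[
\widehat{Q_D\varphi}(\xi)=-i\xi_1I(\xi)+\mathcal O(M),\qquad I(\xi):=\int\phi(y)e^{-i\xi\cdot\mathbf x(y)}\dd y .
\]
Deleting the sine term from $f_j$ changes $I$ by $\mathcal O(Nh)=o(1)$. After this is done, the range of $y_1$ splits into $M$ intervals of slope $-1$ and $M$ intervals of slope $+1$.

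On the intervals of slope $-1$, $\mathbf x_1\in M^{-1}\mathbb Z\cap[0,1]$ and $|\mathbf x_d|\le1/M$. The phase $\xi\cdot\mathbf x$ is then within $dc=1/10$ of $2\pi\mathbb Z$. These intervals carry $1/2+\mathcal O(1/M)$ of the mass of $\phi$. On each interval of slope $+1$, the phase is affine in $y_1$ with slope $2\xi_1+\xi_d\gtrsim N$, so the contribution is $\mathcal O(1/N)$. Altogether $\mathrm{Re}\,I\ge1/4$ for large $j$, which proves \eqref{eq:big}.

\emph{Step 2: the operator $\mathcal W$.} We have
\[
m_g(\rho)=\frac1{4\rho}\sum_l\big(\widehat b(\rho-\omega_l)-\widehat b(\rho+\omega_l)\big).
\]
Since $|\widehat{Q_D\varphi}(\xi)|\lesssim|\xi|$ and $\widehat b$ decays rapidly, the terms $\widehat b(\rho+\omega_l)$ contribute $\mathcal O(1)$ to \eqref{eq:form}. The remaining part of $m_g(|\xi|)$ is nonnegative, and it is $\gtrsim1/N$ on $\Xi$. Therefore $w:=m_g(A)Q_D\varphi$ satisfies
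\begin{equation}\label{eq:Wlow}
\langle\partial_\nu w,\varphi\rangle_{\Gamma_j}\gtrsim N^{-1}N^2|\Xi|\gtrsim LN^{3/2}.
\end{equation}
After normalizing $\varphi$, this is the assertion for $\mathcal W$.

\emph{Step 3: the other three operators.} Let $z=m_g(A)Q\psi$, where $Q$ is either source and $\|\psi\|_X\le C^j$. We have $|\widehat{Q\psi}(\xi)|\le C^j(1+|\xi|)$ with a larger $C$, and $|m_g(\rho)|\lesssim M\min\{1,(N/\rho)^\ell\}$ for each $\ell$. Hence $\|\nabla^rz\|_{L^\infty}\lesssim C^jN^{r+d+2}$. Fix an integer $r$ with $\delta(r-1)>d+3$, so that $h^{r-1}\|\nabla^rz\|_{L^\infty}\to0$. Lemma \ref{lem:A2} then gives
\begin{equation}\label{eq:transfer}
|\langle\partial_\nu z,\varphi\rangle_{\Gamma_j}|\lesssim\|\nabla z\|_{\Sigma_j}\lesssim h^{-1/2}\|z\|_{1/2,\Gamma_j}+1 .
\end{equation}
For $z=w$, \eqref{eq:Wlow} and \eqref{eq:transfer} show that $\|w\|_{1/2,\Gamma_j}\gtrsim LN^{1-\delta/2}$. This proves the assertion for $\mathcal K$.

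Next choose a real unit vector $\lambda$ with $\langle\lambda,\gamma w\rangle_{\Gamma_j}=\|w\|_{1/2,\Gamma_j}$, and let $z:=m_g(A)Q_S\lambda$. By \eqref{eq:sym}, $\langle\partial_\nu z,\varphi\rangle_{\Gamma_j}\gtrsim LN^{1-\delta/2}$, which proves the assertion for $\mathcal K^t$. A second use of \eqref{eq:transfer} gives $\|z\|_{1/2,\Gamma_j}\gtrsim LN^{1/2-\delta}$, which proves it for $\mathcal V$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:p}(b).}
By the trace theorem it is enough to consider the four boundary operators. Suppose that one of them is of type $(k,p,q)$ on $\Gamma$. Take $L=M$ and carry the density of Proposition \ref{prop:saw} back to $\Gamma$ by contracting space and time by the factor $2^{-j}$. The new density is supported in $(-1,1)$, and all the norms in \eqref{eq:gp} and in Proposition \ref{prop:saw} change by factors between $C^{-j}$ and $C^j$. Then \eqref{eq:test}, \eqref{eq:gp} and Lemma \ref{lem:A1}, applied to a single term, give
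\[
N^{\mu-\delta}\le N^{k+\frac1{2p'}+o(1)}.
\]
Letting $j\to\infty$ and then $\delta\to0$, we obtain $k\ge\mu-\frac1{2p'}$.\qed

\section{Comparison with earlier bounds}\label{sec:7}

Table \ref{tab} lists the known estimates in terms of $L^1$ norms in time. For $\mathcal S$ and $\mathcal V$ the order one was already reached in \cite{HQSS}, and what is new is the behavior for large times and the optimality. The bounds of \cite{HQSS} for these two operators contain the $L^1(0,t)$ norm of the primitive of $\lambda$. This grows linearly for a pulse with nonzero mean, and the table records it as growth $t$. Theorem \ref{th:opt} also shows that the orders in \cite{HQSS} cannot be lowered if only the integer order norms $H_m$ are allowed.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccccc}
&$\mathcal S$&$\mathcal V$&$\mathcal K^t$&$\mathcal D$&$\mathcal K$&$\mathcal W$\\\hline
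Laplace inversion \cite[\S7]{DS}&$3;\,t^4$&$3;\,t^4$&$3;\,t^3$&$3;\,t^3$&$3;\,t^3$&$4;\,t^3$\\
Dom\'\i nguez--Sayas \cite{DS}&$2;\,t$&$2;\,t$&$2;\,1$&$2;\,t$&$2;\,t$&$4;\,1$\\
Hassell et al.\ \cite{HQSS}&$1;\,t$&$1;\,t$&$2;\,1$&$2;\,1$&$2;\,1$&$3;\,1$\\
Theorems \ref{th:S}, \ref{th:D}&$1;\,G_d(t)$&$1;\,1$&$\frac32;\,1$&$\frac32;\,1$&$\frac32;\,1$&$2;\,1$
\end{tabular}
\caption{Each entry gives the order of time regularity, followed by the growth of the constant for large $t$.}\label{tab}
\end{table}

The tools used for $p>1$ also lower the exponents \eqref{eq:mu} in the Laplace domain.

\begin{proposition}
Let $\mathrm F$ be one of $\mathrm V,\mathrm K^t,\mathrm K,\mathrm W$, and fix $\sigma>0$ and $0<\kappa<1/d$. On every Lipschitz boundary,
\[
\|\mathrm F(s)\|_{X\to Y}\lesssim|s|^{\mu-\kappa}\qquad\mbox{for }\mathrm{Re}\,s=\sigma .
\]
On the boundary of Section \ref{sec:6} no such bound holds with an exponent smaller than $\mu-1/2$.
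\end{proposition}

\begin{proof}
The potentials at $s$ and at $1$ differ by $(1-s^2)(A^2+s^2)^{-1}E$, which maps $X$ into $H^2(\R^d)$. Pairing its trace or normal derivative with a unit test density amounts to pairing it with one of the two sources. Apply Parseval's identity, then the Cauchy--Schwarz inequality and Lemma \ref{lem:sph} on each sphere. The two exponents $a$ add up to $\mu+1$, so
\[
\|\mathrm F(s)-\mathrm F(1)\|_{X\to Y}\lesssim|s|^2\int_0^\infty\frac{(1+\rho)^{\mu-1-\kappa}}{|\rho^2+s^2|}\dd\rho\lesssim|s|^{\mu-\kappa}\log(2+|s|).
\]
Here we used $|\rho^2+s^2|\gtrsim(\rho+|s|)\big(1+\big|\rho-|\mathrm{Im}\,s|\big|\big)$ and $0<\mu-\kappa<2$. The logarithm is removed by starting from a slightly larger $\kappa$.

Conversely, suppose that $\|\mathrm F(s)\|_{X\to Y}\lesssim|s|^\alpha$ on the line, where we may assume $\alpha\ge0$. Take $L=1$ in Proposition \ref{prop:saw}. On $\Gamma$, the time profile of the density is $-b(2^jt)\sin(2^j\omega_{M+1}t)$. Its Laplace transform on the line is the sum of two rapidly decaying bumps of width $2^j$, centered at $\pm2^j\omega_{M+1}$. The inversion formula then gives $N^{\mu-1/2-\delta}\le N^{\alpha+o(1)}$ for every $\delta$, so $\alpha\ge\mu-1/2$.
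\end{proof}

Up to an arbitrarily small loss, the exponents of $\mathrm V$, $\mathrm K$ and $\mathrm W$ are thus $2/3$, $7/6$ and $5/3$ for $d=3$. For $d=2$ they are $1/2$, $1$ and $3/2$, and these are optimal. For real wavenumbers on Lipschitz boundaries, \cite[Remark 3.11]{HDP} records the exponents $1,3/2,2$ for $d=3$ and $1/2,3/2,3/2$ for $d=2$. The planar upper exponents for $\mathrm V$ and $\mathrm W$ were therefore already known in that setting.

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{lem:A1}
Let $k>0$, let $\ell>k$ be an integer, and let $\Lambda$ be a finite set of powers of two $N\ge1$. If $\eta_N\in\mathcal C_c^\infty(\R;X)$ satisfy $\|\eta_N\|_{L^p}\le N^{-k}$ and $\|\eta_N^{(\ell)}\|_{L^p}\le N^{\ell-k}$, then
\[
\Big\|\sum_{N\in\Lambda}\eta_N\Big\|_{k,p,q}\lesssim(\#\Lambda)^{1/q}.
\]
\end{lemma}

\begin{proof}
We have $\|\Pi_j\eta\|_{L^p}\lesssim\|\eta\|_{L^p}$ for all $j$, and $\|\Pi_j\eta\|_{L^p}\lesssim2^{-j\ell}\|\eta^{(\ell)}\|_{L^p}$ for $j\ge1$. If $N=2^n$, it follows that
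\[
2^{jk}\|\Pi_j\eta_N\|_{L^p}\lesssim\min\{2^{(j-n)k},2^{(n-j)(\ell-k)}\}.
\]
The right-hand side is a summable function of $j-n$. Apply Young's inequality to its convolution with the characteristic function of $\{n:2^n\in\Lambda\}$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $\Sigma_j$ and $h=h_j$ be as in Section \ref{sec:6}, and let $r\ge2$ be an integer. For smooth $z:\R^d\to\mathbb C$,
\[
\|\nabla z\|_{\Sigma_j}\lesssim h^{-1/2}|z|_{1/2,\Sigma_j}+h^{r-1}\|\nabla^rz\|_{L^\infty(\R^d)},
\]
with a constant that depends only on $r$ and $d$. Here $\nabla z$ is the full gradient and
$|z|^2_{1/2,\Sigma}:=\int_\Sigma\int_\Sigma|z(x)-z(y)|^2|x-y|^{-d}\dd\Gamma(x)\dd\Gamma(y)$.
\end{lemma}

\begin{proof}
The patch $\Sigma_j$ is the union of $h^{1-d}$ nonoverlapping translates of $h\Sigma^+$ and $h\Sigma^-$, where
\[
\Sigma^\pm:=\{y+(\pm y_1+\sin2\pi y_1)\mathbf e:\ y\in[0,1]^{d-1}\}.
\]
A polynomial that vanishes on $\Sigma^\pm$ is zero. Indeed, after a linear change of variables it satisfies $P(y,\sin2\pi y_1)=0$ on the cube, and hence for all $y$ by analyticity. Then $P(y+ne_1,\sin2\pi y_1)=0$ for all integers $n$, so $P(\cdot,s)=0$ for every $s\in[-1,1]$.

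Consequently $|\cdot|_{1/2,\Sigma^\pm}$ is a norm on the polynomials of degree less than $r$, modulo constants. This space is finite dimensional, so $\|\nabla P\|_{\Sigma^\pm}\lesssim|P|_{1/2,\Sigma^\pm}$ on it. Applying this to a Taylor polynomial of $z$ gives
\[
\|\nabla z\|^2_{\Sigma^\pm}\lesssim|z|^2_{1/2,\Sigma^\pm}+\|\nabla^rz\|_{L^\infty}^2 .
\]
On a translate $\Sigma$ of $h\Sigma^\pm$, the scaled inequality is
\[
\|\nabla z\|^2_\Sigma\lesssim h^{-1}|z|^2_{1/2,\Sigma}+h^{2r-2}h^{d-1}\|\nabla^rz\|^2_{L^\infty}.
\]
Adding over the $h^{1-d}$ translates finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BH} A.~Bamberger and T.~Ha-Duong. Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I); Formulation variationnelle pour le calcul de la diffraction d'une onde acoustique par une surface rigide. \emph{Math. Methods Appl. Sci.} 8 (1986), 405--435 and 598--608.

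\bibitem{DS} V.~Dom\'\i nguez and F.-J.~Sayas. Some properties of layer potentials and boundary integral operators for the wave equation. \emph{J. Integral Equations Appl.} 25 (2013). arXiv:1110.4399.

\bibitem{DZ} X.~Du and R.~Zhang. Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions. \emph{Ann. of Math.} 189 (2019), 837--861.

\bibitem{GS} J.~Galkowski and H.~F.~Smith. Restriction bounds for the free resolvent and resonances in lossy scattering. \emph{Int. Math. Res. Not.} (2015).

\bibitem{Gri} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{HT} X.~Han and M.~Tacy. Sharp norm estimates of layer potentials and operators at high frequency, with an appendix by J.~Galkowski. \emph{J. Funct. Anal.} 269 (2015). arXiv:1403.6576.

\bibitem{HQSS} M.~Hassell, T.~Qiu, T.~S\'anchez-Vizuet and F.-J.~Sayas. A new and improved analysis of the time domain boundary integral operators for the acoustic wave equation. \emph{J. Integral Equations Appl.} 29 (2017). Numbering as in arXiv:1512.02919.

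\bibitem{HDP} F.~Henr\'\i quez, J.~D\"olz and J.~Pinto. Shape holomorphy of the Calder\'on projector on Lipschitz surfaces: frequency-explicit bounds for the Helmholtz operator. arXiv:2611.12659.

\bibitem{JR} P.~Joly and J.~Rodr\'\i guez. Mathematical aspects of variational boundary integral equations for time dependent wave propagation. \emph{J. Integral Equations Appl.} 29 (2017).

\bibitem{Lub} C.~Lubich. On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations. \emph{Numer. Math.} 67 (1994), 365--389.

\bibitem{McL} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{Pin} M.~A.~Pinsky. Pointwise Fourier inversion and related eigenfunction expansions. \emph{Comm. Pure Appl. Math.} 47 (1994), 653--681.

\bibitem{RSM} A.~Rieder, F.-J.~Sayas and J.~M.~Melenk. Time domain boundary integral equations and convolution quadrature for scattering by composite media. arXiv:2010.14162.

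\bibitem{Say} F.-J.~Sayas. \emph{Retarded Potentials and Time Domain Boundary Integral Equations: A Road Map}. Springer, 2016.

\bibitem{See} R.~T.~Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{Sha} B.~Shayya. Fourier restriction in low fractal dimensions. \emph{Proc. Edinb. Math. Soc.} 64 (2021). arXiv:1905.09513.

\end{thebibliography}

\end{document}
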